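\documentclass[12pt]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}

\def\bx{\vec x}
\def\bp{\vec p}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{corollary}{section}

\title{Testing Consumer Rationality using\\ Matchings and Cubic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The {\sc consumer rationality} problem asks how few observations must be deleted from a record of purchases to make it consistent with utility maximisation. Boodaghians and Vetta proved that the problem is solvable in polynomial time for two commodities and is NP-complete for three or more. We give a short, elementary proof of both statements. For two commodities, we sort the observations by relative price and show that the optimum is the size of a maximum matching in a bipartite graph. For three commodities, we reduce from {\sc vertex cover} by an explicit formula: the bundles lie on a moment curve, and each price vector lists the coefficients of a cubic polynomial, up to sign. The same formula shows that the three-commodity problem is strongly NP-complete and APX-hard.
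\end{abstract}

\section{Introduction}

Revealed preference theory, which began with Samuelson~\cite{Sam38}, infers what a consumer likes from what she buys. In a market with $n$ commodities, we observe {\em data points} $(\bp_1,\bx_1),\dots,(\bp_m,\bx_m)$, where $\bx_i$ is the bundle bought at prices $\bp_i$. These are non-negative rational vectors of length $n$, with $\bp_i\neq\vec 0$. If $j\neq i$ and
\[
  \bp_i\cdot\bx_j\le\bp_i\cdot\bx_i\enspace,
\]
then the consumer could have had $\bx_j$ but took $\bx_i$, and we write $i\to j$. These arcs form the {\em revealed preference graph} $D$ on $\{1,\dots,m\}$. We use the consistency condition in the form adopted by Boodaghians and Vetta~\cite{BV15}.

\medskip
\noindent\textbf{The Generalized Axiom of Revealed Preference ({\sc garp}).}\\
The graph $D$ has no directed cycle.
\medskip

In \cite{BV15} the bundles are assumed distinct and there are no {\em ties}, that is, $\bp_i\cdot\bx_j\neq\bp_i\cdot\bx_i$ for $j\neq i$. For such data, {\sc garp} characterises utility maximisation, by Afriat's theorem~\cite{Afr67}. Our algorithm also permits ties, in which case acyclicity is Houthakker's strong axiom~\cite{Hou50}. Our hard instances have distinct bundles and no ties.

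\subsection{Measuring Departures from Rationality}

A single bad purchase can violate the axiom. Houtman and Maks~\cite{HM85} therefore proposed grading a data-set by the size of its largest consistent subset. Methods for computing this index include heuristics and integer programs; see Heufer and Hjertstrand~\cite{HH15} and, recently, He and Hu~\cite{HH26}. Counting the discarded points instead gives the following problem.

\medskip
\noindent\textbf{CONSUMER RATIONALITY}\\
\textbf{Instance:} Data points $(\bp_1,\bx_1),\dots,(\bp_m,\bx_m)$ and an integer $k$.\\
\textbf{Problem:} Can {\sc garp} be made to hold by deleting at most $k$ data points?
\medskip

The main theorem of \cite{BV15}, which also appears in the thesis~\cite{Boo16}, states that this problem is polynomial time solvable when $n=2$ and NP-complete when $n\ge3$. The algorithm in \cite{BV15} rests on the Strong Perfect Graph Theorem~\cite{CRST06} and on the ellipsoid method~\cite{GLS84}. The hardness proof passes from {\sc planar 3-sat} to a gadget graph, draws that graph with discs in the plane, and projects the drawing onto a sphere.

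We reprove the theorem without any of these tools. From \cite{BV15} we keep the plan of reducing attention to cycles of length two (Section~\ref{sec:general}). For two commodities, we then need only the monotonicity of affine functions and bipartite matching (Section~\ref{sec:two}). For three commodities, we need only the sign pattern of a cubic and the NP-completeness of {\sc vertex cover} (Section~\ref{sec:three}). The main new step is the construction in Lemma~\ref{lem:cubic}. The sources of the other ingredients are given where they are used.

\section{The General Case: Cycles and Digons}\label{sec:general}

For any number of commodities the problem is in NP, since we can build $D$, delete a proposed set and test for acyclicity. When $n$ is unrestricted it is NP-hard, as shown by Smeulders et al.~\cite{SSCD14}. In fact, Deb and Pai~\cite{DP14} realise every directed graph as a revealed preference graph, using one commodity per vertex.

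A {\em digon} is a pair $i,j$ with $i\to j$ and $j\to i$. The {\em auxiliary graph} $G$ is the undirected graph on $\{1,\dots,m\}$ whose edges are the digons. A {\em vertex cover} of a graph is a set of vertices meeting every edge, and $\tau$ denotes the least size of such a set. All the data-sets we consider will have the following property.
\begin{equation}
  \text{Every set of data points that contains a cycle contains a digon.}
  \tag{$*$}\label{eq:star}
\end{equation}
Under \eqref{eq:star}, deleting a set $S$ destroys all cycles exactly when it destroys all digons, that is, exactly when $S$ is a vertex cover of $G$. The least number of deletions is then $\tau(G)$.

\section{The Case of Two Commodities}\label{sec:two}

The argument has three steps. We establish \eqref{eq:star}, we show that the digons define a partial order, and we compute $\tau(G)$ by matching.

Scaling a price vector does not change $D$, so we may write $\bp_i=(s_i,1-s_i)$. Let
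\[
  c_j(s)=(s,1-s)\cdot\bx_j
\]
be the cost of $\bx_j$, viewed as an affine function of $s$. For $i\neq j$ we have
\[
  i\to j\quad\Longleftrightarrow\quad c_j(s_i)\le c_i(s_i)\enspace.
\]
Number the data points so that $s_1\le\dots\le s_m$, listing points with equal $s_i$ in non-decreasing order of the slope of $c_i$. The only geometric fact we use is that an affine function $d$ is non-decreasing if $d(s)\le0\le d(s')$ for some $s<s'$.

\subsection{From Cycles to Digons}

The first lemma is Rose's theorem~\cite{Ros58}; geometric proofs appear in \cite{Heu14,BV15}. We prove it by a discrete intermediate value argument.

\begin{lemma}\label{lem:rose}\cite{Ros58}
Every two-commodity data-set satisfies \eqref{eq:star}.
\end{lemma}
\begin{proof}
Take a shortest cycle in the given set. Discard all points not on it, and renumber the rest $1,\dots,r$, keeping their order. The cycle has no chord, so each $i$ has exactly one out-neighbour $g(i)$. Thus, at prices $\bp_i$, the bundle $\bx_{g(i)}$ is a cheapest one, and no bundle other than $\bx_{g(i)}$ and $\bx_i$ is.

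Since $g(1)>1$ and $g(r)<r$, there is an $i$ with $g(i)>i$ and $g(i+1)<i+1$. Put $a=g(i)$ and $b=g(i+1)$, so that $b\le i<i+1\le a$. The function $d=c_a-c_b$ satisfies $d(s_i)\le0\le d(s_{i+1})$.

If $s_i<s_{i+1}$, then $d$ is non-decreasing. Hence $d(s_b)\le0\le d(s_a)$, which says that $b\to a$ and $a\to b$. If $s_i=s_{i+1}$, then $\bx_a$ and $\bx_b$ are both cheapest at this common price. This forces $b=i$ and $a=i+1$, and again $a,b$ is a digon. \qed
\end{proof}

\subsection{Digons and Partial Orders}

Write $i\prec j$ if $i<j$ and the pair $i,j$ is a digon. The next lemma shows that $G$ is a comparability graph. This fact is implicit in the lemma on induced paths in \cite[Lemma~3.2]{BV15}, and Boodaghians~\cite{Boo18} makes a similar calculation for pairs joined by no arc.

\begin{lemma}\label{lem:trans}
The relation $\prec$ is transitive.
\end{lemma}
\begin{proof}
If $i\prec j$, then $c_j-c_i$ is non-positive at $s_i$ and non-negative at $s_j$. It is therefore non-decreasing (when $s_i=s_j$, this holds by our numbering). So $c_j\le c_i$ on $[0,s_i]$ and $c_i\le c_j$ on $[s_j,1]$. Now suppose $i\prec j\prec k$. Applying this observation to both pairs gives
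\[
  c_k(s_i)\le c_j(s_i)\le c_i(s_i)
  \qquad\text{and}\qquad
  c_i(s_k)\le c_j(s_k)\le c_k(s_k)\enspace.
\]
Thus $i\to k$ and $k\to i$, so $i\prec k$. \qed
\end{proof}

\subsection{A Matching Algorithm}

Let $B$ be the bipartite graph with vertices $1,\dots,m$ and $1',\dots,m'$ that has an edge $ij'$ whenever $i\prec j$. This is the graph from Fulkerson's proof~\cite{Ful56} of Dilworth's theorem~\cite{Dil50}. The next lemma is standard, and we include its proof.

\begin{lemma}\label{lem:split}
$\tau(G)=\tau(B)$.
\end{lemma}
\begin{proof}
Erasing the primes turns a vertex cover of $B$ into a vertex cover of $G$ that is no larger. Conversely, let $S$ be a vertex cover of $G$. Call $j$ {\em high} if $a\prec j$ for some $a\notin S$; every high point lies in $S$. Select $j'$ for each high $j$, and select $j$ for each other $j\in S$. This gives $|S|$ vertices of $B$. Consider an edge $ij'$. If $i\notin S$, then $j$ is high by definition. If $i$ is high, then so is $j$, by Lemma~\ref{lem:trans}. In both cases $j'$ is selected, and in the remaining case $i$ is selected. \qed
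\end{proof}

By K\H{o}nig's theorem~\cite{Kon31}, in a bipartite graph $\tau$ equals the size of a maximum matching. In a bipartite graph on $2m$ vertices, a maximum matching can be found in time $O(m^{5/2})$~\cite{HK73}. Sorting the data and building $B$ take $O(m^2)$ arithmetic operations. Lemmas~\ref{lem:rose} and~\ref{lem:split} now give the first half of the result.

\begin{theorem}\label{thm:two}
With two commodities, the least number of data points whose deletion restores {\sc garp} is the size of a maximum matching in $B$. In particular, {\sc consumer rationality} is then solvable in polynomial time. \qed
\end{theorem}

\section{The Case of Three Commodities}\label{sec:three}

We reduce from the following problem, which is NP-complete~\cite{Kar72}.

\medskip
\noindent\textbf{VERTEX COVER}\\
\textbf{Instance:} A simple undirected graph $F=(V,E)$ and an integer $k$.\\
\textbf{Problem:} Is $\tau(F)\le k$?
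\medskip

The idea is to include {\em every} backward arc, that is, every arc $i\to j$ with $j<i$. Each cycle uses some forward arc, and each forward arc then lies in a digon, so \eqref{eq:star} is automatic. What remains is to control the forward arcs. With three commodities, each data point can send them to any one interval of later points.

Accordingly, call a graph on $\{1,\dots,m\}$ {\em consecutive} if, for every $i$, the neighbours of $i$ that are larger than $i$ form a (possibly empty) set of consecutive integers. We first realise every consecutive graph as an auxiliary graph. We then show that {\sc vertex cover} is hard on these graphs.

The realisation uses a classical device from the study of cyclic polytopes~\cite{Gal63}: on the moment curve $(t,t^2,t^3)$, a linear inequality becomes a cubic inequality in $t$. We reflect one coordinate so that the prices are positive.

\begin{lemma}\label{lem:cubic}
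Given a consecutive graph $H$ on $\{1,\dots,m\}$, we can construct in polynomial time a three-commodity data-set that satisfies \eqref{eq:star} and has auxiliary graph $H$. Its bundles are distinct, it has no ties, and its entries are integers of magnitude $O(m^3)$.
\end{lemma}
\begin{proof}
If the larger neighbours of $i$ are $\ell,\ell+1,\dots,r$, set $\alpha_i=\ell-\frac12$ and $\beta_i=r+\frac12$. If there are none, set $\alpha_i=\beta_i=i+\frac12$. In either case $i<\alpha_i\le\beta_i$. Define
\[
  \bx_i=\bigl(i,\ m^2-i^2,\ i^3\bigr)\enspace,\qquad
  \bp_i=4\,\bigl(i\alpha_i+i\beta_i+\alpha_i\beta_i,\ \ i+\alpha_i+\beta_i,\ \ 1\bigr)\enspace.
\]
The bundles are distinct and non-negative, the prices are positive, and all entries are integers of magnitude $O(m^3)$. We have
\[
  \bp_i\cdot\bx_j-\bp_i\cdot\bx_i=4\,(j-i)(j-\alpha_i)(j-\beta_i)\enspace.
\]
Indeed, as polynomials in $j$, the two sides have the same coefficients of $j^3$, $j^2$ and $j$, and both vanish at $j=i$.

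The right side is non-zero for every integer $j\neq i$, so there are no ties. It is negative for all $j<i$. For $j>i$, it is negative exactly when $\alpha_i<j<\beta_i$, that is, when $ij$ is an edge of $H$. So $D$ consists of all backward arcs, together with one forward arc for each edge of $H$. Hence the digons are precisely the edges of $H$. Every cycle uses a forward arc, whose ends form a digon, and this proves \eqref{eq:star}. \qed
\end{proof}

For example, take $m=4$ and let $H$ have edges $13$, $24$ and $34$. The table lists the resulting costs $\bp_i\cdot\bx_j$, with the arcs $i\to j$ in bold.
\[
\begin{array}{c|cccc}
 & \ \bx_1=(1,15,1)\ & \ \bx_2=(2,12,8)\ & \ \bx_3=(3,7,27)\ & \ \bx_4=(4,0,64)\\ \hline
\bp_1=(59,28,4)\  & 483 & 486 & \mathbf{481} & 492\\
\bp_2=(127,40,4)\ & \mathbf{731} & 766 & 769 & \mathbf{764}\\
\bp_3=(159,44,4)\ & \mathbf{823} & \mathbf{878} & 893 & \mathbf{892}\\
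\bp_4=(225,52,4)\ & \mathbf{1009} & \mathbf{1106} & \mathbf{1147} & 1156
\end{array}
\]

Any graph can be made consecutive by subdividing each edge twice. The effect of this operation on $\tau$ was observed by Poljak~\cite{Pol74}. It is a familiar source of hardness results, both for geometric graphs~\cite{CC07} and for ordered graphs~\cite{BPR26}.

\begin{lemma}\label{lem:sub}
Given $F=(V,E)$, form $H$ by replacing each edge $uv$ with a path $u,\,(u,v),\,(v,u),\,v$ through two new vertices. Then $H$ can be numbered so that it is consecutive, and $\tau(H)=\tau(F)+|E|$.
\end{lemma}
\begin{proof}
List the vertices of $V$ first. Then list the pairs $(u,v)$, grouped by their first entry. The later neighbours of $u\in V$ are the pairs with first entry $u$, and these are consecutive. A pair $(u,v)$ has at most one later neighbour, namely $(v,u)$. So $H$ is consecutive.

Let $S$ be a vertex cover of $F$. Write each edge of $F$ as $uv$ with $u\in S$, and add $(v,u)$ to the cover. The result is a vertex cover of $H$ of size $|S|+|E|$. Conversely, let $T$ be a vertex cover of $H$. For each edge $uv$ of $F$, it contains at least one of $(u,v)$ and $(v,u)$, and it contains both if $u,v\notin T$. So, by taking $T\cap V$ and adding one end of each edge that this set misses, we obtain a vertex cover of $F$ of size at most $|T|-|E|$. \qed
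\end{proof}

Apply Lemma~\ref{lem:sub} and then Lemma~\ref{lem:cubic} to an instance $(F,k)$ of {\sc vertex cover}. In the resulting data-set, {\sc garp} can be restored by at most $k+|E|$ deletions if and only if $\tau(F)\le k$. For $n>3$, add commodities that have price $1$ and are never bought; this leaves $D$ unchanged. As the problem is in NP, we have the second half of the result.

\begin{theorem}\label{thm:three}
For every $n\ge3$, {\sc consumer rationality} with $n$ commodities is NP-complete. This remains true for data with distinct bundles, positive prices, no ties, and integer entries of magnitude $O(m^3)$. \qed
\end{theorem}

Since $F$ need not be planar, the reduction also rules out an approximation scheme.

\begin{corollary}
For every $n\ge3$, minimising the number of deletions is APX-hard.
\end{corollary}
\begin{proof}
Minimum vertex cover is APX-hard on graphs of maximum degree three~\cite{AK00}, and such a graph $F$ has $|E|\le3\tau(F)$. A feasible deletion set within a factor $1+\delta$ of the optimum is a vertex cover of $H$. The proof of Lemma~\ref{lem:sub} converts it, in polynomial time, into a vertex cover of $F$ of size at most $(1+\delta)(\tau(F)+|E|)-|E|\le(1+4\delta)\,\tau(F)$. \qed
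\end{proof}

\end{document}
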